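\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\def\S{\Sigma}
\def\P{\mathbb{P}}
\def\ML{\mathcal{ML}}
\def\PML{\mathcal{PML}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\mun}[1]{\mu^{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Random mapping classes and intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Maher's theorem that a non-elementary random
walk on the mapping class group is pseudo-Anosov, and moves every curve
a large distance in the complex of curves, with probability tending to
one. The geometric input is Thurston's theory of measured laminations.
The proof uses neither the hyperbolicity of the complex of curves nor
the convergence of sample paths to a boundary.
\end{abstract}

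\tableofcontents

\section{Introduction}

Let $G$ be the mapping class group of an orientable surface $\S$ of
finite type. By Thurston's classification \cite{thurston}, an element
of $G$ which is neither periodic nor reducible is pseudo-Anosov. Maher
\cite{maher} proved that random walks on $G$ are pseudo-Anosov with
probability tending to one, as a consequence of a stronger statement
about conjugacy classes. The purpose of this paper is to give an
elementary proof of that statement.

Given a probability distribution $\mu$ on $G$, the associated random
walk is $w_n = s_1 \cdots s_n$, where the $s_j$ are independent with
distribution $\mu$. We denote the distribution of $w_n$ by $\mun{n}$. A
subgroup of $G$ is \emph{non-elementary} if it contains two
pseudo-Anosov elements whose pairs of fixed points in $\PML$, the space
of projective measured laminations, are different. Fix a finite
generating set for $G$, and one curve from each of the finitely many
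$G$-orbits of essential simple closed curves. \emph{Relative length} is
word length with respect to the union of the generating set and the
stabilizers of the chosen curves.

\begin{theorem}[Maher] \label{theorem:rw}
Let $\S$ be an orientable surface of finite type other than a sphere
with at most three punctures, and let $\mu$ be a probability
distribution on $G$ whose support generates a non-elementary subgroup.
Then for every $B$,
\[ \P(w_n \text{ is conjugate to an element of relative length at most }
B) \to 0 \]
as $n \to \infty$. Also, $\P(w_n \text{ is pseudo-Anosov}) \to 1$.
\end{theorem}

There is no moment or symmetry assumption on $\mu$, and the hypothesis
concerns the group generated by the support, not the semigroup.

Rivin \cite{rivin} and Kowalski \cite{kowalski} proved that
pseudo-Anosov elements are generic by using the action on homology, a
method which does not reach subgroups such as the Torelli group. Maher's
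proof uses the hyperbolicity of the complex of curves \cite{mm}, the
description of its boundary \cite{klarreich}, and the convergence theorem
of Kaimanovich and Masur \cite{km}, together with conjugacy bounds and an
analysis of centralizers. Several other approaches have been found since.
Malyutin \cite{malyutin} treats non-degenerate walks using the
quasimorphisms of Bestvina and Fujiwara \cite{bf}. Maher and Tiozzo
\cite{mt} prove boundary convergence for actions on general hyperbolic
spaces, and deduce linear growth of translation length. Pivoting
arguments, developed by Gou\"ezel \cite{gouezel}, by Baik, Choi and Kim
\cite{bck} and by Choi \cite{choi}, give exponential estimates and almost
sure statements. These approaches all rest on the hyperbolicity of the
complex of curves or on contraction properties of pseudo-Anosov axes.
They also work with the semigroup generated by the support, so that
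Theorem~\ref{theorem:rw} requires in addition a semigroup version of
Ivanov's theory of subgroups \cite[Lemma 4.4]{maher-linear}. The later
results are stronger than Theorem~\ref{theorem:rw}, and our argument
gives no rate of convergence. Its advantage is that it needs none of this
machinery, only the classical facts listed in
Section~\ref{section:defs}.

Here is the idea. Fix a curve $x_0$, and let $R$ be the set of elements
which move some curve by at most a given distance. If $g \in R$ and
$gx_0$ is near a filling lamination, then $g^{-1}x_0$ is near a
lamination with the same support. To see this, we take the
\emph{shortest} curve that $g$ moves by at most the given distance, and
compute one intersection number. Now write $w_n = ug$, where $u$ is the
product of the first $k$ steps, and let $n$ tend to infinity with $k$
fixed. In the limit, the curves $gx_0$ and $g^{-1}x_0$ become laminations
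$\xi$ and $\eta$ which are independent of $u$, and $w_n \in R$ forces $u$
to carry the support of $\xi$ to that of $\eta$. A non-amenability
argument shows that this is unlikely when $k$ is large. The same estimate
shows that $\xi$ is almost surely filling.

Section~\ref{section:defs} fixes notation and states the background
results. The geometric half of the proof is in
Section~\ref{section:short}, and the probabilistic half is in
Section~\ref{section:random}.

\subsection{Acknowledgements}

Several ideas below are borrowed. Lemma~\ref{lemma:approach} is the
argument of Kobayashi \cite{kobayashi} and Luo, recorded in \cite{mm},
that the complex of curves has infinite diameter.
Lemma~\ref{lemma:atoms} is an instance of the spectral criterion for
amenability of Kesten \cite{kesten} and Day \cite{day}; see Derriennic
and Guivarc'h \cite{dg} for non-symmetric measures.
Lemma~\ref{lemma:filling} uses the countable partition of the non-filling
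laminations in the same way as Kaimanovich and Masur \cite{km}. Splitting
off a fixed number of steps and estimating by the largest atom is a device
from \cite{maher}, and the joint distribution of $w_n$ and $w_n^{-1}$ is
used in \cite{maher-heegaard} and \cite{mt} to estimate translation
length. The statement of Proposition~\ref{prop:inverse} also follows from
\cite{mm} and \cite{klarreich}, and it plays the role of the lemma on
shortest conjugating words in \cite{maher}. What we contribute is its
direct proof, and the weak limit argument which replaces boundary
convergence.

\section{Preliminary definitions} \label{section:defs}

The closed torus has the same mapping class group, curves and
intersection numbers as the once-punctured torus. We may therefore give
$\S$ a complete hyperbolic metric of finite area. A \emph{curve} is an
isotopy class of essential simple closed curves, which we identify with
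its geodesic representative, and a \emph{multicurve} is a non-empty union
of disjoint curves. We write $i$ for geometric intersection number, and
$d$ for distance in the one-skeleton of the complex of curves, which is
taken to be the Farey graph for the once-punctured torus and the
four-punctured sphere. This graph is connected, $G$ acts on it by
isometries, and adjacent curves intersect at most twice. Fix a curve
$x_0$, and for an integer $D \ge 0$ put
\[ R_D = \{ g \in G \mid d(c, gc) \le D \text{ for some curve } c \}. \]

\begin{lemma} \label{lemma:bounded}
For every $B$ there is a $D$ such that $R_D$ contains all conjugates of
elements of relative length at most $B$, and all elements which are not
pseudo-Anosov.
\end{lemma}

\begin{proof}
The set $R_D$ is invariant under conjugation. An element fixing a curve
$\alpha$ moves $x_0$ by at most $2d(x_0, \alpha)$. So there is a $Q$ such
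that every relative generator moves $x_0$ by at most $Q$, and an element
of relative length at most $B$ moves $x_0$ by at most $QB$. A reducible
element lies in $R_1$, and the periodic elements fall into finitely many
conjugacy classes (see \cite[Chapter 7]{fm}).
\end{proof}

\subsection{Measured laminations}

Let $\ML$ be the space of non-zero compactly supported measured geodesic
laminations, which contains each curve with weight one. Write $|\xi|$ for
the support of $\xi \in \ML$, and $X$ for the set of all such supports.
The group $G$ acts on $X$, and multicurves are elements of $X$. We use
the following four standard facts; see \cite{flp}, \cite{cb} and
\cite{ph}, and also \cite{ivanov} and \cite{mp} for (L4).

\begin{description}

\item[(L1)] Intersection number extends to a continuous, symmetric,
$G$-invariant function on $\ML \times \ML$, homogeneous in each variable,
which vanishes exactly when the two supports do not cross. Extend $x_0$
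to a collection of curves $x_0, \ldots, x_r$ which fills $\S$, and put
\[ \|\xi\| = \sum_{j=0}^r i(\xi, x_j) > 0, \qquad [\xi] = \xi / \|\xi\|. \]
We identify $\PML$ with $\{ \xi \mid \|\xi\| = 1 \}$. It is compact and
metrizable, and $G$ acts on it by the homeomorphisms $\xi \mapsto
[g\xi]$. The norm of a curve is a positive integer, and only finitely
many curves have a given norm.

\item[(L2)] A lamination $\lambda \in \ML$ is \emph{filling} if
$i(\lambda, c) > 0$ for every curve $c$. This depends only on
$|\lambda|$, and no curve is filling. If $\lambda$ is filling and
$i(\lambda, \xi) = 0$, then $|\xi| = |\lambda|$.

\item[(L3)] Let $\sigma(\xi)$ be the union of the curves $c$ such that
$i(\xi, c) = 0$, while $i(\xi, c') > 0$ for every curve $c'$ crossing
$c$. These curves are disjoint, and $\sigma(g\xi) = g\sigma(\xi)$. If
$\xi$ is not filling then $\sigma(\xi)$ is non-empty: it contains the
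closed leaves of $\xi$, and the boundary curves of the subsurfaces filled
by the other minimal components.

\item[(L4)] A pseudo-Anosov element $a$ has exactly two fixed points
$a^+$ and $a^-$ in $\PML$. They are filling, and each is the only point
of $\PML$ with its support. For any neighbourhoods $U^\pm$ of $a^\pm$, all
large powers of $a$ map $\PML \setminus U^-$ into $U^+$. The fixed pairs
of two pseudo-Anosov elements are either equal or disjoint.

\end{description}

The fibres of $\sigma$ are Borel sets, as they are countable Boolean
combinations of the closed sets $\{ \xi \mid i(\xi, c) = 0 \}$.

\section{Conjugates of relatively short elements} \label{section:short}

In this section we show that a large element of $R_D$ and its inverse
send $x_0$ in the same direction. We say that a sequence of curves $c_n$
\emph{approaches} a filling lamination $\lambda$ if every accumulation
point of $[c_n]$ in $\PML$ has support $|\lambda|$. In this case
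$\|c_n\| \to \infty$, since otherwise some curve would be an accumulation
point. Moreover $\liminf i([c_n], x_0) > 0$, since all accumulation
points are filling. Therefore
\begin{equation} \label{eq:escape}
i(c_n, x_0) = \|c_n\| \, i([c_n], x_0) \to \infty.
\end{equation}

\begin{lemma} \label{lemma:approach}
Suppose that $c_n$ approaches a filling lamination $\lambda$. Let $c'_n$
be a sequence of curves such that either $i([c_n], [c'_n]) \to 0$, or
$d(c_n, c'_n)$ is bounded. Then $c'_n$ approaches $\lambda$.
\end{lemma}

\begin{proof}
In the first case, any accumulation point $(\xi, \xi')$ of $([c_n],
[c'_n])$ has $|\xi| = |\lambda|$ and $i(\xi, \xi') = 0$, so $|\xi'| =
|\lambda|$ by (L2). As $\PML$ is compact, this covers every accumulation
point of $[c'_n]$. If $d(c_n, c'_n) \le 1$ for all $n$, then $i([c_n],
[c'_n]) \le 2/\|c_n\| \to 0$, and the first case applies. The second case
follows by induction on the bound.
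\end{proof}

\begin{proposition} \label{prop:inverse}
Let $g_n$ be a sequence in $R_D$. If $g_n x_0$ approaches a filling
lamination $\lambda$, then so does $g_n^{-1} x_0$.
\end{proposition}

\begin{proof}
Among the curves $c$ with $d(c, g_n c) \le D$, let $c_n$ be one of least
norm. This set of curves is invariant under $h = g_n^{\pm 1}$, so $\|h
c_n\| \ge \|c_n\| \ge i(c_n, x_0)$. Also $\|h x_0\| \ge i(hx_0, x_0) =
i(g_n x_0, x_0)$. For both choices of sign, we obtain
\[ i([h c_n], [h x_0]) = \frac{i(c_n, x_0)}{\|h c_n\| \, \|h x_0\|} \le
\frac{1}{i(g_n x_0, x_0)}, \]
which tends to zero by \eqref{eq:escape}. Since $d(g_n c_n, g_n^{-1} c_n)
\le 2D$, three applications of Lemma~\ref{lemma:approach} show in turn
that $g_n c_n$, $g_n^{-1} c_n$ and $g_n^{-1} x_0$ approach $\lambda$.
\end{proof}

\section{Random walks} \label{section:random}

From now on, the support of $\mu$ generates a non-elementary subgroup
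$H$. By Lemma~\ref{lemma:bounded}, Theorem~\ref{theorem:rw} is a
consequence of the following statement.

\begin{theorem} \label{theorem:main}
For every $D$, we have $\mun{n}(R_D) \to 0$ as $n \to \infty$.
\end{theorem}

The only estimate we need is that the walk is unlikely to take one given
lamination to another. Put
\[ \rho_k = \sup_{\Lambda, \Lambda' \in X} \mun{k} \{ u \in G \mid
u\Lambda = \Lambda' \}. \]

\begin{lemma} \label{lemma:atoms}
We have $\rho_k \to 0$ as $k \to \infty$.
\end{lemma}

\begin{proof}
The group $G$ acts unitarily on $\ell^2(X)$. Let $Tf = \sum_g \mu(g) \,
gf$. The probabilities defining $\rho_k$ are matrix entries of $T^k$, so
it suffices to show that the spectral radius of $T$ is less than one.
Suppose it is not. The spectral radius is at most the supremum of
$|\langle Tf, f \rangle|$ over unit vectors $f$, and $|\langle Tf, f
\rangle| \le \langle T|f|, |f| \rangle \le 1$. So there are unit vectors
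$f_j \ge 0$ with
\[ \sum_{g \in G} \mu(g) \, \|g f_j - f_j\|_2^2 = 2 - 2 \langle T f_j, f_j
\rangle \to 0. \]
The elements $g$ for which $\|g f_j - f_j\|_2 \to 0$ form a subgroup. It
contains the support of $\mu$, and hence $H$. By the Cauchy--Schwarz
inequality, the probability measures $p_j = f_j^2$ on $X$ satisfy
\begin{equation} \label{eq:invariant}
|p_j(hY) - p_j(Y)| \le 2 \|h f_j - f_j\|_2 \to 0 \qquad \text{for all }
h \in H \text{ and } Y \subset X.
\end{equation}

Choose pseudo-Anosov elements $a, b \in H$ with different fixed pairs. By
(L4) and (L2), any two of the four points $a^\pm, b^\pm$ have positive
intersection number. Choose neighbourhoods of these points in $\PML$ such
that $i$ is positive on the product of any two different ones, and let
$A^\pm, B^\pm \subset X$ be the sets of supports of the laminations in
these neighbourhoods. Laminations with the same support have intersection
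number zero, so these four sets are disjoint. By (L4), after replacing
$a$ and $b$ by powers, we have $a(X \setminus A^-) \subset A^+$ and $b(X
\setminus B^-) \subset B^+$. Now \eqref{eq:invariant} gives
\[ p_j(A^+) + p_j(A^-) \ge 1 - o(1), \qquad p_j(B^+) + p_j(B^-) \ge 1 -
o(1), \]
which is impossible, as $p_j$ has total mass one.
\end{proof}

\subsection{Non-filling laminations have measure zero}

Let $\nu_n$ be the distribution of $[w_n x_0]$ in $\PML$.

\begin{lemma} \label{lemma:filling}
If $\nu$ is the weak limit of a subsequence of $(\nu_n)$, then
$\nu$-almost every lamination is filling.
\end{lemma}

\begin{proof}
Fix $k$, and pass to a further subsequence along which $\nu_{n-k}$
converges weakly to some $\nu'$. Taking limits in $\nu_n = \sum_u
\mun{k}(u) \, u_* \nu_{n-k}$ gives $\nu = \sum_u \mun{k}(u) \, u_* \nu'$.
So for any multicurve $\Lambda$,
\[ \nu \{ \xi \mid \sigma(\xi) = \Lambda \} = \int \mun{k} \{ u \mid u
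\sigma(\xi) = \Lambda \} \, d\nu'(\xi) \le \rho_k. \]
As $k$ is arbitrary, the left hand side is zero by
Lemma~\ref{lemma:atoms}. There are countably many multicurves, so the
result follows from (L3).
\end{proof}

\subsection{Asymptotic probabilities}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Define $\Phi \colon G \to \PML \times \PML$ by $\Phi(g) = ([g x_0],
[g^{-1} x_0])$. For $u \in G$, let $F_u$ be the closure of $\Phi(u^{-1}
R_D)$. We claim that
\begin{equation} \label{eq:closure}
\text{if } (\xi, \eta) \in F_u \text{ and } \xi \text{ is filling, then }
u|\xi| = |\eta|.
\end{equation}
Indeed, choose $g_n$ with $u g_n \in R_D$ and $\Phi(g_n) \to (\xi,
\eta)$. Then $u g_n x_0$ approaches $u\xi$, and by
Proposition~\ref{prop:inverse} so does $g_n^{-1} u^{-1} x_0$. This curve
is at the fixed distance $d(u^{-1} x_0, x_0)$ from $g_n^{-1} x_0$. By
Lemma~\ref{lemma:approach}, $g_n^{-1} x_0$ also approaches $u\xi$, which
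proves the claim.

Let $m_n$ be the distribution of $\Phi(w_n)$, and fix $k$. Conditioning
on the first $k$ steps gives
\[ \mun{n}(R_D) = \sum_{u \in G} \mun{k}(u) \, \mun{n-k}(u^{-1} R_D) \le
\sum_{u \in G} \mun{k}(u) \, m_{n-k}(F_u). \]
Choose a subsequence along which $\mun{n}(R_D)$ tends to its upper limit,
and $m_{n-k}$ converges weakly to some $m$. Each $F_u$ is closed, so
$\limsup m_{n-k}(F_u) \le m(F_u)$ along this subsequence. The weights
$\mun{k}(u)$ are summable, so
\[ \limsup_{n \to \infty} \mun{n}(R_D) \le \sum_{u \in G} \mun{k}(u) \,
m(F_u) = \int \mun{k} \{ u \mid (\xi, \eta) \in F_u \} \, dm(\xi, \eta). \]
By Lemma~\ref{lemma:filling}, applied to the first marginal of $m$, the
lamination $\xi$ is filling $m$-almost everywhere. By \eqref{eq:closure},
the integrand is therefore at most $\rho_k$ almost everywhere. Thus
$\limsup \mun{n}(R_D) \le \rho_k$ for every $k$, and
Lemma~\ref{lemma:atoms} completes the proof.
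\end{proof}

\end{document}
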